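# When the top enriched cohomology module is an ideal: a proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fløystad characterized Gorenstein\* complexes among Cohen–Macaulay complexes, and connected orientable homology manifolds among Buchsbaum complexes of positive dimension, by one condition: the top enriched cohomology module is torsion-free of rank one. The module is then the Stanley–Reisner ideal of the Alexander dual complex. We prove both characterizations together, using one explicit homomorphism and a two-colouring of the facets.

## 1. Introduction

Let $k$ be a field, $S=k[x_1,\dots,x_n]$, and $\Delta$ a pure simplicial complex on $[n]=\{1,\dots,n\}$ whose facets have $d$ elements. A *ridge* is a face with $d-1$ elements. We allow $\Delta=\{\emptyset\}$, and elements of $[n]$ need not be vertices. Homology has coefficients in $k$. The *links* of $\Delta$ are the links of its faces, including $\operatorname{lk}\emptyset=\Delta$.

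For $A\subseteq[n]$, write $\bar A=[n]\setminus A$ and $x_A=\prod_{i\in A}x_i$, and let $\mathbf 1_A$ be the characteristic vector of $A$. For $F=G\sqcup\{v\}$, let $\varepsilon(F,G)=(-1)^{|\{u\in G:\,u<v\}|}$.

Fløystad [F1] considers the complex of free $S$-modules on the faces of $\Delta$ with differential $F\mapsto\sum_{v\in F}\varepsilon(F,F\setminus v)\,x_v\,(F\setminus v)$. The *enriched cohomology modules* are the cohomology modules of its dual with respect to $S(-\mathbf 1_{[n]})$. So the top one, $M=\mathbf H^{d-1}(\Delta)$, has by definition a generator $e_F$ of multidegree $\mathbf 1_{\bar F}$ for each facet $F$, and a relation

$$\sum_{F=G\sqcup\{v\}\in\Delta}\varepsilon(F,G)\,x_v\,e_F=0 \tag{1}$$

of multidegree $\mathbf 1_{\bar G}$ for each ridge $G$.

The Alexander dual $\Delta^*=\{A:\bar A\notin\Delta\}$ has Stanley–Reisner ideal

$$I_{\Delta^*}=(x_{\bar F}: F\text{ a facet of }\Delta).$$

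The complex $\Delta$ is *Gorenstein\** if its Stanley–Reisner ring $k[\Delta]$ is Gorenstein and $\Delta$ is not a cone. A connected $\Delta$ is an *orientable homology manifold* if the links of its nonempty faces are Gorenstein\* and $\tilde H_{d-1}(\Delta)\cong k$.

We reprove the main characterization theorem of [F1].

> **Theorem** (Fløystad [F1, Theorems 3.1 and 3.4]).
>
> **(A)** Let $\Delta$ be Cohen–Macaulay. Then $M$ is torsion-free of rank one if and only if $\Delta$ is Gorenstein\*.
>
> **(B)** Let $\Delta$ be Buchsbaum of dimension at least $1$. Then $M$ is torsion-free of rank one if and only if $\Delta$ is a connected orientable homology manifold.
>
> In both cases, when the conditions hold, $M\cong I_{\Delta^*}$ as multigraded modules.

### Earlier proofs

The proof in [F1], which already includes a referee's simplifications, works in the category of squarefree modules. It identifies $M$ with the Alexander dual of the canonical module $\operatorname{Ext}_S^{n-d}(k[\Delta],\omega_S)$ [F1, Theorem 1.8]. It then embeds $M$ in $S$ through its double dual, applies the Alexander duality functor, and uses a theorem on the associated primes of canonical modules. For (B), this argument is repeated and combined with (A) for the links. Part (A) is extended to cell complexes in [F2].

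Later work gives other routes. Yanagawa [Ya] characterizes when the Alexander dual of the canonical module of a Cohen–Macaulay squarefree module is a syzygy module. Varbaro and Yu [VY, §4], using Gräbe's theorem on quasi-manifolds [G2], show that $k[\Delta]$ is isomorphic to its graded canonical module exactly when $\Delta$ is a normal pseudomanifold with nonzero top homology. To apply these results to $M$, one again needs the identification of $M$ with the Alexander dual of the canonical module.

### What is new

The contribution is a direct proof from the presentation (1). We write down a map from $M$ to a free module whose kernel is the torsion submodule. The same map gives the rank of $M$ and the isomorphism with $I_{\Delta^*}$. The proof uses no squarefree module theory, Alexander duality functor, Ext modules or associated primes. Its two lemmas are proved from the definitions and hold for every pure complex.

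To translate the terms in the theorem into statements about links, we use three classical facts (see [St, Chapter II]).

* **(R)** A Cohen–Macaulay complex is pure, and its links of positive dimension are connected (Reisner [Re]).
* **(S)** A Buchsbaum complex is pure, and the links of its nonempty faces are Cohen–Macaulay (Schenzel [Sc]).
* **(G)** A Cohen–Macaulay complex is Gorenstein\* if and only if each of its links has one-dimensional top reduced homology (Hochster [Ho], Stanley [St]).

The proof is in Section 2. Since (G) is close in content to (A), Section 3 also proves (G) by the same method, so it need not be taken as an input.

## 2. The proof

For $Q\subseteq[n]$, let $V_Q$ be the $k$-vector space with a generator $\langle F\rangle$ for each facet $F\supseteq Q$, and a relation

$$\sum_{F\supset G}\varepsilon(F,G)\,\langle F\rangle=0 \tag{2}$$

for each ridge $G\supseteq Q$.

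If $Q$ is not a face, then $V_Q=0$. If $Q$ is a face, then $V_Q$ is the top reduced cohomology group of $\operatorname{lk}Q$. Indeed, reordering the vertices so that those of $Q$ come last changes generators and relations only by signs, and turns (2) into the coboundary relations of the link.

Put $V=V_\emptyset$. There are natural maps $V_Q\to V$ given by $\langle F\rangle\mapsto\langle F\rangle$. Consider the condition

$$\dim V=1,\quad\text{and }V_Q\to V\text{ is injective for every }Q. \tag{$*$}$$

For a facet $F$, the space $V_F$ has one generator and no relations. Hence

$$(*)\ \text{ implies that }\ \langle F\rangle\ne0\text{ in }V\text{ for every facet }F. \tag{3}$$

**Lemma 1.** *The module $M$ is torsion-free of rank one if and only if $(*)$ holds. In that case $M\cong I_{\Delta^*}$.*

*Proof.* Define a multigraded homomorphism

$$\varphi:M\longrightarrow S\otimes_kV,\qquad e_F\longmapsto x_{\bar F}\otimes\langle F\rangle.$$

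It is well defined because it sends the left side of (1) to $x_{\bar G}$ times the left side of (2).

Fix $b\in\mathbb N^n$ and put $Q=\{i:b_i=0\}$. The generator $e_F$ has a monomial multiple of degree $b$ exactly when $F\supseteq Q$, and that multiple is unique. Likewise, the relation (1) has a monomial multiple of degree $b$ exactly when $G\supseteq Q$, and that multiple is (2). So $M_b=V_Q$, and in degree $b$ the map $\varphi$ is the natural map $V_Q\to V$.

In particular, $\varphi$ is bijective in every degree with all $b_i>0$. Its kernel and cokernel are therefore killed by $x_1\cdots x_n$. Since $S\otimes_kV$ is free, $M$ has rank $\dim V$ and torsion submodule $\ker\varphi$. This proves the equivalence.

If $(*)$ holds, identify $V$ with $k$. Then $\varphi$ embeds $M$ in $S$, and by (3) it sends each $e_F$ to a nonzero scalar multiple of $x_{\bar F}$. Its image is $I_{\Delta^*}$. ∎

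**Lemma 2.** *Condition $(*)$ holds if and only if*

1. *$\dim V_Q=1$ for every face $Q$, and*
2. *every link of positive dimension is connected.*

*Proof.* Assume $(*)$, and let $Q$ be a face. By (3), every generator of $V_Q$ is nonzero. As $V_Q$ embeds in $V$, it has dimension $1$. If $\operatorname{lk}Q$ has positive dimension, each relation of $V_Q$ involves facets from only one component of the link. So $V_Q$ is a direct sum of nonzero spaces, one for each component, and there can be only one component.

Conversely, assume conditions 1 and 2. It suffices to show that every $\langle F\rangle$ is nonzero in $V$, since then, for each face $Q$, the map $V_Q\to V$ is a nonzero map between one-dimensional spaces.

Colour a facet $F$ white if $\langle F\rangle=0$ in $V$, and black otherwise. Black facets exist because $V\neq0$. Suppose white ones exist too. Choose a white facet $F$ and a black facet $F'$ with $Q=F\cap F'$ as large as possible.

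The facets of $\operatorname{lk}Q$ inherit the colouring, and both colours occur. By the choice of $Q$, facets of the link with different colours share no vertex. So $\operatorname{lk}Q$ is disconnected. By condition 2 it has dimension $0$, which means that $Q$ is a ridge.

Now $V_Q$ has exactly one relation and has dimension $1$, so it has exactly two generators, $\langle F\rangle$ and $\langle F'\rangle$. The relation reads $\langle F'\rangle=\pm\langle F\rangle$, and it also holds in $V$. This is impossible, since $F$ is white and $F'$ is black. ∎

**Proof of the Theorem.** In both cases $\Delta$ is pure, by (R) and (S). By the two lemmas, $M$ is torsion-free of rank one exactly when conditions 1 and 2 hold, and then $M\cong I_{\Delta^*}$. It remains to interpret these conditions. Recall that homology and cohomology over $k$ have the same dimension.

(A) Condition 2 holds by (R). By (G), condition 1 says that $\Delta$ is Gorenstein\*.

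(B) By (S) and (R), condition 2 holds for the links of nonempty faces. As $\dim\Delta\geq1$, it therefore says just that $\Delta$ is connected. Condition 1 for $Q=\emptyset$ says that $\tilde H_{d-1}(\Delta)\cong k$. The links of $\operatorname{lk}Q$ are the links in $\Delta$ of the faces containing $Q$. So, by (S) and (G), condition 1 for all nonempty faces says that the links of all nonempty faces are Gorenstein\*. Together these are the definition of a connected orientable homology manifold. ∎

## 3. A proof of the criterion (G)

Let $R=k[\Delta]$, let $\mathfrak m=(x_1,\dots,x_n)$, and let $H=H^d_{\mathfrak m}(R)$. We use two general facts from commutative algebra [BH, Chapter 3].

* The Čech complex on $x_1,\dots,x_n$ computes local cohomology with support in $\mathfrak m$.
* A Cohen–Macaulay standard graded $k$-algebra is Gorenstein if and only if the socle of its top local cohomology module is one-dimensional. The socle is the submodule of elements killed by $\mathfrak m$.

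**Lemma 3.** *A Cohen–Macaulay complex $\Delta$ is Gorenstein\* if and only if $(*)$ holds.*

Together with Lemma 2 and (R), this proves (G). There is no circularity, since Lemmas 1 and 2 do not use (G). Lemmas 1 and 3 also give (A) directly from the ring-theoretic definition.

*Proof.* Since $R[x_A^{-1}]=0$ for $A\notin\Delta$, the Čech complex gives

$$H=\operatorname{coker}\Big(\bigoplus_{G\text{ ridge}}R[x_G^{-1}]\longrightarrow\bigoplus_{F\text{ facet}}R[x_F^{-1}]\Big),$$

where the components are the localization maps with signs $\varepsilon(F,G)$. For a facet $F$ we have $R[x_F^{-1}]=k[x_v^{\pm1}:v\in F]$. So in a degree $a\in\mathbb Z^n$ with support $Q$, the target has one basis element $x^a$ for each facet $F\supseteq Q$.

Suppose some $a_v>0$. The basis element for $F$ is then the image of $\pm x^a\in R[x_{F\setminus v}^{-1}]$, because $x_v$ vanishes in the summand of every other facet containing $F\setminus v$. Thus $H_a=0$.

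Suppose $a\le0$. The source then has one basis element for each ridge $G\supseteq Q$, and its image is the left side of (2). Thus $H_a=V_Q$, and multiplication by $x^{-a}$ is the natural map $V_Q\to V=H_0$.

Since $H$ lives in degrees $a\leq0$, its socle contains $H_0$, and every nonzero homogeneous element has a nonzero monomial multiple in the socle. So the socle equals $H_0$ exactly when all the maps $x^{-a}:H_a\to H_0$ are injective. Therefore $(*)$ holds if and only if the socle is one-dimensional and lies in degree $0$.

It remains to show that, when the socle is one-dimensional of degree $c$, we have $c\ne0$ exactly when $\Delta$ is a cone. A cone has $V=0$, so $c\neq0$. Conversely, suppose $c_v<0$. For each facet $F$, the generator of $H_{-\mathbf 1_F}=V_F\cong k$ has a nonzero monomial multiple in degree $c$. Hence $-\mathbf 1_F\le c$, which forces $v\in F$. So $\Delta$ is a cone with apex $v$. ∎

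## Attribution

The description of the graded pieces of $M$ by links is in [F1, Proposition 1.7]. The computation of $H$ in Lemma 3 is the top-degree case of the formulas of Hochster and Gräbe [G1]. Injectivity of the maps $V_Q\to V$, and its consequence for the socle, appear in the work of Novik and Swartz [NS] and of Athanasiadis and Welker [AW, §2]. The colouring in Lemma 2 is a form of the standard argument that connected links force connectivity through ridges. Everything needed from the sources in this paragraph has been proved above.
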